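\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{On the best constants in the transference theorem \\ for uniform approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{classic}{Theorem}
\renewcommand{\theclassic}{\Alph{classic}}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spanned}{span}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
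\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
We find the best possible constants in German's transference theorem for uniform approximation of transposed systems of linear forms. They are expressed through a lattice packing problem for all dimensions and all norms, and are computed in a number of cases. In particular, Jarn\'{\i}k's identity between two uniform exponents is refined to an exact identity between the corresponding approximation constants. We also obtain the asymptotically sharp relation between small Dirichlet constants of a matrix and of its transpose.
\end{abstract}

\section{History and main results}\label{sec:intro}

Let $\Theta$ be a real $n\times m$ matrix, $d=n+m\geq3$, and let $\tr\Theta$ be its transpose. On each of the spaces $\R^m$, $\R^n$ we fix two arbitrary norms: $\|\cdot\|$ serves the system $\Theta\vec x=\vec y$, and $\|\cdot\|'$ serves the system $\tr\Theta\vec y=\vec x$. The Euclidean norm is written as $|\cdot|$. For large $t$ put
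\[ \psi_\Theta(t)=\min_{0<\|\vec x\|\leq t}\|\Theta\vec x-\vec y\|,\qquad
   \psi_{\tr\Theta}(t)=\min_{0<\|\vec y\|'\leq t}\|\tr\Theta\vec y-\vec x\|', \]
both minima being taken over $\vec x\in\Z^m$, $\vec y\in\Z^n$.

\begin{definition}
The \emph{uniform constant} of $\Theta$ of order $\gamma$ is
\[ c_\gamma(\Theta)=\limsup_{t\to\infty}t^\gamma\psi_\Theta(t)\in[0,+\infty]. \]
The \emph{uniform exponent} of $\Theta$ is $\alpha(\Theta)=\sup\{\gamma\mid c_\gamma(\Theta)<\infty\}$. The quantities $c_\gamma(\tr\Theta)$ and $\alpha(\tr\Theta)$ are defined in the same way from $\psi_{\tr\Theta}$.
\end{definition}

Our purpose is to determine, up to a factor $1+o(1)$, what an upper bound for $\psi_\Theta$ implies for $\psi_{\tr\Theta}$. A detailed account of transference theorems can be found in the survey \cite{german_survey}.

\subsection{Uniform exponents}

The subject begins with a theorem of Jarn\'{\i}k \cite{jarnik}.

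\begin{classic}\label{t:jarnik}
If $n=1$, $m=2$ and $\Theta$ is not rational, then $\alpha(\tr\Theta)=1-\alpha(\Theta)^{-1}$.
\end{classic}

In higher dimensions Jarn\'{\i}k and Apfelbeck \cite{apfelbeck} found inequalities, which German \cite{german} improved to the following form. Throughout the paper we assume that $\gamma\geq m/n$, and that $\gamma<1$ if $m=1$. Set
\[ \gamma^\ast=\frac{n-1}{m-\gamma}\quad\text{if }\gamma\leq1,\qquad\qquad
   \gamma^\ast=\frac{n-\gamma^{-1}}{m-1}\quad\text{if }\gamma\geq1. \]

\begin{classic}\label{t:german}
If $\alpha(\Theta)\geq\gamma$, then $\alpha(\tr\Theta)\geq\gamma^\ast$.
\end{classic}

Marnat \cite{marnat} and Schmidt and Summerer \cite{ss_jarnik} showed that $\gamma^\ast$ cannot be increased when $\min(n,m)=1$. A version of Theorem \ref{t:german} with weights is proved in \cite{german_weights}. These papers are concerned with exponents only.

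\subsection{Uniform constants}

German deduced Theorem \ref{t:german} from a statement with explicit constants. Let
\[ \Delta_k=\frac{1}{2^{k-1}\sqrt k}\vol_{k-1}\big\{\vec x\in[-1,1]^k \,\big|\, x_1+\ldots+x_k=0\big\}, \]
so that $\Delta_1=\Delta_2=1$, $\Delta_3=3/4$. For power functions his statement \cite[Section 1.4]{german} gives

\begin{classic}\label{t:german_constants}
Let all the norms be the sup-norms. Then
\begin{equation}\label{eq:main}
\begin{aligned}
  c_{\gamma^\ast}(\tr\Theta)^{m-\gamma} & \leq K\,c_\gamma(\Theta), && \text{if }\gamma\leq1, \\
  c_{\gamma^\ast}(\tr\Theta)^{m-1} & \leq K\,c_\gamma(\Theta)^{1/\gamma}, && \text{if }\gamma\geq1,
\end{aligned}
\end{equation}
with $K=\Delta_d^{-1}(C_d\Delta_d)^{\min(\gamma,1/\gamma)}$, where $C_d=\sqrt{2d(d-1)}$. If $d=3$, one may take $C_3=2$.
\end{classic}

We are going to describe the least possible $K$. For $\vec z=(\vec x,\vec y)\in\R^m\times\R^n$ put $\|\vec z\|=\max(\|\vec x\|,\|\vec y\|)$, and define $\|\vec z\|'$ likewise. We call $\vec z$ \emph{horizontal} if $\vec y=\vec 0$, and \emph{vertical} if $\vec x=\vec 0$. A lattice of any rank in $\R^d$ is \emph{admissible} if $\|\vec z\|'\geq1$ for all its nonzero points.

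\begin{definition}\label{def:frame}
A \emph{frame} is a triple $(\vec z,\vec v,\La)$, where $\vec z,\vec v\in\R^d$ are non-collinear and $\La$ is an admissible lattice of rank $d-1$ in $\vec z^\perp$ with
\[ \det\La=|\vec z|,\qquad\langle\vec v,\La\rangle\subset\Z. \]
We denote by $\cH$ the set of pairs $(\|\vec z\|,\|\vec v\|)$ coming from the frames with $\vec z$ horizontal and $\vec v$ vertical, and by $\cV$ the set of those coming from the frames with $\vec z$ vertical and $\vec v$ horizontal.
\end{definition}

Set
\[ K(\gamma)=\sup_{(a,b)\in\cV}a^{-1}b^{-\gamma}\quad\text{if }\gamma<1,\qquad
   K(\gamma)=\sup_{(a,b)\in\cH}a^{-1}b^{-1/\gamma}\quad\text{if }\gamma>1. \]
The value $\gamma=1$, which occurs only for $2\leq m\leq n$, is exceptional and requires two more quantities. Let $K_0$ be the supremum of $(\|\vec u\|\|\vec v\|)^{-1}$ over the nonzero horizontal $\vec u$ and vertical $\vec v$ such that $\{\vec u,\vec v\}^\perp$ contains an admissible lattice of rank $d-2$ and determinant $|\vec u||\vec v|$. Let $K_1$ be the supremum of $\max(\|\vec x\|\|\vec v\|,\|\vec y\|\|\vec u\|)^{-1}$ over the pairs of frames $(\vec z,\vec u,\La)$, $(\vec z,\vec v,\La)$ with $\vec u$ horizontal, $\vec v$ vertical and $\vec z=(\vec x,\vec y)$ neither horizontal nor vertical. Set
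\[ K(1)=\max(K_0/\sigma,\,K_1),\qquad\text{where}\quad\sigma=\frac{5+\sqrt5}{10}\,. \]
All these numbers are finite and positive (see Section \ref{sec:frames}). Our main result is

\begin{theorem}\label{t:main}
Let the norms be arbitrary and let $\gamma>m/n$.

$(i)$ Every $\Theta$ satisfies \eqref{eq:main} with $K=K(\gamma)$.

$(ii)$ For each $c\in(0,+\infty)$ there are uncountably many $\Theta$ with algebraically independent entries such that $c_\gamma(\Theta)=c$ and \eqref{eq:main} with $K=K(\gamma)$ is an equality.
\end{theorem}

Thus nothing in \eqref{eq:main} can be improved any further. The next statement gives some values of $K(\gamma)$.

\begin{theorem}\label{t:values}
$(i)$ If all the norms are the sup-norms, then
\[ K(\gamma)\leq\Delta_n^{-1}\Delta_m^{-\gamma}\ \ (\gamma<1),\qquad
   K(1)\leq\sqrt{dn},\qquad
   K(\gamma)\leq\Delta_m^{-1}\Delta_n^{-1/\gamma}\ \ (\gamma>1), \]
and these bounds are strictly less than the constant of Theorem \ref{t:german_constants}. The first one is an equality if $n\leq3$, $m\leq2$, and the last one is an equality if $m\leq3$, $n\leq2$. In particular, for $d\leq4$ and $\gamma\neq1$ we have
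\[ K(\gamma)=1\quad\text{if }\max(n,m)=2,\qquad K(\gamma)=4/3\quad\text{if }\max(n,m)=3. \]

$(ii)$ If the norms $\|\cdot\|$ on $\R^m$, $\R^n$ are Euclidean and $\|\cdot\|'$ are the sup-norms, then $K(\gamma)=1$ for all $n$, $m$ and all $\gamma\neq1$, whereas $K(1)\geq(5-\sqrt5)/2$.
\end{theorem}

\subsection{Dirichlet constants}

The number $c_{m/n}(\Theta)$ is the \emph{Dirichlet constant} of $\Theta$. It is bounded in terms of the norms. Its possible values were studied by Akhunzhanov and Shatskov \cite{akhunzhanov_shatskov}, Schleischitz \cite{schleischitz}, and Agin and Weiss \cite{agin_weiss}. At this endpoint Theorem \ref{t:main} holds asymptotically.

\begin{theorem}\label{t:dirichlet}
Put $K=K(m/n)$. As $c\to+0$,
\[ \sup\big\{c_{n/m}(\tr\Theta)\,\big|\,c_{m/n}(\Theta)\leq c\big\}\sim
   \begin{cases}
     (Kc)^{\frac{n}{m(n-1)}}, & \text{if }m\leq n, \\
     (Kc^{n/m})^{\frac1{m-1}}, & \text{if }m\geq n.
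   \end{cases} \]
\end{theorem}

\subsection{Jarn\'{\i}k's identity}

Let $n=1$, $m=2$, $\gamma>2$, and write $c=c_\gamma(\Theta)$, $c^\ast=c_{1-1/\gamma}(\tr\Theta)$. For the sup-norms, the theorem behind Jarn\'{\i}k's identity and its refinement in \cite[Section 9]{german} give, respectively,\footnote{In the arXiv text of \cite{german} the factor $4/3$ appears as $3/4$. The argument there yields $4/3$, as one sees from Theorem \ref{t:german_constants} with $C_3=2$.}
\[ \tfrac12\big(\tfrac14c\big)^{1/\gamma}\leq c^\ast\leq12c^{1/\gamma}\qquad\text{and}\qquad
   \tfrac12\big(\tfrac32c\big)^{1/\gamma}\leq c^\ast\leq\tfrac43\big(\tfrac32c\big)^{1/\gamma}. \]
It turns out that $c$ and $c^\ast$ determine each other.

\begin{theorem}\label{t:identity}
Let $n=1$, $m=2$. In both systems use the absolute value on $\R$ and one and the same norm on $\R^2$, invariant under the rotation by $\pi/2$, for instance the sup-norm or the Euclidean norm. Then for every $\Theta$ and every $\gamma>2$
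\[ c_\gamma(\Theta)=c_{1-1/\gamma}(\tr\Theta)^\gamma. \]
Moreover, $c_{1/2}(\tr\Theta)^2=(1+o(1))\,c_2(\Theta)$ as $c_2(\Theta)\to0$.
\end{theorem}

\subsection{Arbitrary functions}

For $\gamma\neq1$ Theorem \ref{t:main} is a special case of a result on general approximating functions. We write $\psi^-$ for the inverse of $\psi$.

\begin{theorem}\label{t:functions}
Let $\psi:\R_+\to\R_+$ be a decreasing bijection with $t^m\psi(t)^n\to0$ as $t\to\infty$. Suppose that for some $\theta\in(0,1)$ one of the following conditions holds, and define $\phi$ by the corresponding equation:

$(i)$ $m\geq2$, the function $t^{1/\theta}\psi(t)$ is non-increasing, and
\[ t^n\phi(t)^{m-1}=\sup_{(a,b)\in\cH}a^{-1}\psi^-(b/t); \]

$(ii)$ the function $t^\theta\psi(t)$ is non-decreasing (which forces $n>m$), and
\[ t^{n-1}\phi(t)^m=\sup_{(a,b)\in\cV}a^{-1}\psi\big(b/\phi(t)\big). \]
Then each $\Theta$ such that $\psi_\Theta(t)\leq\psi(t)$ for all large $t$ satisfies
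\begin{equation}\label{eq:limsup}
  \limsup_{t\to\infty}\frac{\psi_{\tr\Theta}(t)}{\phi(t)}\leq1.
\end{equation}
Equality holds for uncountably many such $\Theta$ with algebraically independent entries.
\end{theorem}

Together with $(i)$ and $(ii)$ we shall prove the same conclusion in the case
\[ (iii)\qquad 2\leq m<n,\qquad\psi(t)=c/t,\qquad t^{n-1}\phi(t)^{m-1}=K(1)\,c. \]
Theorem \ref{t:main} follows from these three cases. Indeed, taking $\psi(t)=ct^{-\gamma}$ and letting $c$ decrease to $c_\gamma(\Theta)$, we get its first statement. An extremal matrix for $\psi(t)=ct^{-\gamma}$ has the required value of $c_{\gamma^\ast}(\tr\Theta)$ and has $c_\gamma(\Theta)\leq c$. The first statement then gives $c_\gamma(\Theta)=c$.

Let us point out what is not achieved here. For the sup-norms and large $d$ we do not know $K(\gamma)$ numerically, since this is a question on dense lattice packings of sections of a cube. Theorem \ref{t:dirichlet} says nothing about Dirichlet constants which are not small. Finally, the monotonicity conditions of Theorem \ref{t:functions} are slightly stronger than those of \cite{german}, where $\theta=1$.

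The upper bounds develop the idea of Jarn\'{\i}k and German of considering two consecutive approximations together. We handle it through successive minima, in the manner of Schmidt and Summerer \cite{ss_parametric}, and show that every nearly extremal lattice degenerates to one of the configurations described above. The examples follow Khintchine's scheme \cite{khintchine} for constructing singular systems, a general topological form of which is given in \cite{kmww}. Combining such a scheme with homogeneous dynamics in order to prescribe a uniform constant is an idea of Agin and Weiss \cite{agin_weiss}. Here the two systems have to be controlled at once, which is the role of Lemma \ref{l:realization}.

Sections \ref{sec:lattices} and \ref{sec:frames} contain the preliminaries and the proof of Theorem \ref{t:values}. The upper bounds in Theorems \ref{t:dirichlet} and \ref{t:functions} are proved in Sections \ref{sec:main_lemma} and \ref{sec:upper}, and their sharpness in Sections \ref{sec:realization} and \ref{sec:sharpness}. Section \ref{sec:3D} deals with Theorem \ref{t:identity}.

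\section{Lattices in $\R^{n+m}$}\label{sec:lattices}

For an $n\times m$ matrix $A$ and for $X,Y>0$ define the operators
\[ T_A(\vec x,\vec y)=(\vec x,\vec y+A\vec x),\qquad D(\vec x,\vec y)=(\vec x/X,\,Y\vec y). \]
Note that $T_AD=DT_{A/(XY)}$. Put
\[ \La_\Theta=T_\Theta\Z^d,\qquad\Gamma=D\La_\Theta,\qquad\nu=\det\Gamma=Y^n/X^m. \]
Given $\vec q=(\vec x,\vec y)\in\Z^d$, we call $\|\vec x\|$ its \emph{height} and $\|\Theta\vec x+\vec y\|$ its \emph{error}. Let
\[ M(a,b)=\big\{(\vec x,\vec y)\in\R^d\,\big|\,\|\vec x\|\leq a,\ \|\vec y\|\leq b\big\}. \]
If $\psi_\Theta(t)\leq\psi(t)$, then the box $M(t/X,Y\psi(t))$ contains a nonzero point of $\Gamma$.

The dual lattice $\Gamma^\ast$ consists of the points $(X(\vec x-\tr\Theta\vec y),\vec y/Y)$ with integer $\vec x$, $\vec y$. Hence $\Gamma^\ast$ is admissible if $X$ is large and $\psi_{\tr\Theta}(Y)\geq1/X$. Conversely,
\begin{equation}\label{eq:converse}
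  \|\vec z\|'>r\ \text{ for all }\vec z\in\Gamma^\ast\setminus\{\vec 0\}
  \quad\Longrightarrow\quad\psi_{\tr\Theta}(rY)>r/X.
\end{equation}

We shall use several classical facts, see \cite[Chapters V and VIII]{cassels}. Let $\Gamma$ be any lattice of rank $d$ and determinant $\nu$ whose dual is admissible, and let $\mu_1\leq\ldots\leq\mu_d$ be its successive minima for $\|\cdot\|$. By Minkowski's second theorem and Mahler's duality theorem,
\begin{equation}\label{eq:minima}
  \mu_1\cdots\mu_d\asymp\nu,\qquad\mu_d\ll1,\qquad\text{and so}\qquad\mu_1\mu_2\gg\nu.
\end{equation}
If a subspace $V$ is spanned by points of $\Gamma$, then (cf. \cite[Section 3]{german})
\begin{equation}\label{eq:covolumes}
  \det(\Gamma^\ast\cap V^\perp)=\det(\Gamma\cap V)/\nu.
\end{equation}
By Mahler's compactness theorem, a sequence of admissible lattices of the same rank with bounded determinants has a subsequence converging to an admissible lattice of that rank. Convergence of lattices means convergence of suitable bases.

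When working with sequences we often omit the index $k$ in $X_k$, $Y_k$, $D_k$, $\nu_k$ and in the minima.

\section{Frames}\label{sec:frames}

Let $(\vec z,\vec v,\La)$ be a frame, and let $\langle\vec v,\La\rangle=j\Z$, $j\geq1$. Then $\La\cap\vec v^\perp$ is an admissible lattice of rank $d-2$ and determinant $|\vec z\wedge\vec v|/j$. With $B'$ denoting the unit ball of $\|\cdot\|'$ in $\R^d$, Minkowski's convex body theorem gives
\begin{equation}\label{eq:minkowski}
  |\vec z|\geq2^{1-d}\vol_{d-1}(B'\cap\vec z^\perp),\qquad
  |\vec z\wedge\vec v|\geq2^{2-d}\vol_{d-2}(B'\cap\{\vec z,\vec v\}^\perp).
\end{equation}
So $K_1$ is finite. By the same theorem $K_0$ is finite, and
\begin{equation}\label{eq:ab}
  a\gg1,\qquad ab\geq1/K_0\qquad\text{for all }(a,b)\in\cH\cup\cV.
\end{equation}
Sufficiently sparse lattices show that $\cH$ and $\cV$ are non-empty and that $K_0>0$.

Let $\cF_\theta$ be the set of non-increasing functions $f:\R_+\to\R_+$ such that $b^\theta f(b)$ is non-decreasing, and put
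\[ S(f)=\sup_{(a,b)\in\cH}f(b)/a. \]
Everything we prove about $\cH$ and $S$ is also true for $\cV$, with the factors $\R^m$ and $\R^n$ interchanged. The function $b\mapsto\psi^-(b/t)$ in case $(i)$ and the function $b\mapsto\psi(bt)$ in case $(ii)$ belong to $\cF_\theta$ for every $t>0$.

\begin{lemma}\label{l:finite}
For $f\in\cF_\theta$ we have $S(f)\asymp f(1)$, with constants independent of $f$. For each $\e>0$ there is a finite subset of $\cH$ which contains, for every $f\in\cF_\theta$, a pair with $f(b)/a\geq(1-\e)S(f)$.
\end{lemma}

\begin{proof}
By \eqref{eq:ab} we have $f(b)/a\ll f(1)\min(1,b^{1-\theta})$, while any fixed pair gives $f(b)/a\gg f(1)$. This proves the first claim and allows us to discard all the pairs with $b$ less than some $b_0>0$. Choose $(a_1,b_1)\in\cH$ with $a_1$ close to the infimum of $a$ over $\cH$. This pair serves instead of all those with $b\geq b_1$. Now split $[b_0,b_1]$ into finitely many short intervals, and among the pairs with $b$ in a given interval keep one with $a$ close to the infimum.
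\end{proof}

\begin{proof}[Proof of Theorem \ref{t:values}]
In both statements $B'=[-1,1]^d$. By Vaaler's theorem \cite{vaaler}, a $k$-dimensional central section of this cube has volume at least $2^k$. So both right-hand sides in \eqref{eq:minkowski} are at least $1$, and $\Delta_k\geq k^{-1/2}$.

In $(ii)$ this gives $a\geq1$, $ab\geq1$ on $\cH\cup\cV$, whence $ab^\theta=a^{1-\theta}(ab)^\theta\geq1$ for $0<\theta<1$. Coordinate vectors and coordinate sublattices of $\Z^d$ show that $(1,1)\in\cH\cap\cV$ and that $K_0\geq1$. This proves $(ii)$.

For $(i)$ we use the inequality
\[ 2^{1-k}\vol_{k-1}([-1,1]^k\cap\vec x^\perp)\geq\Delta_k|\vec x|/|\vec x|_\infty,\qquad\vec x\in\R^k\setminus\{\vec 0\}, \]
from \cite[Section 4]{german}. Together with \eqref{eq:minkowski} it gives $a\geq\Delta_m$ and $ab\geq\Delta_m\Delta_n$ on $\cH$, so that $ab^{1/\gamma}\geq\Delta_m\Delta_n^{1/\gamma}$ for $\gamma>1$. Let $m\in\{2,3\}$ and $\vec x=\Delta_m(1,\ldots,1)$. The section $[-1,1]^m\cap\vec x^\perp$ is a segment or a regular hexagon, so its lattice translates tile $\vec x^\perp$. Hence $\vec x^\perp\subset\R^m$ contains an admissible lattice of determinant $|\vec x|$. Its direct sum with $\Z^n$ shows that $(\Delta_m,1)\in\cH$, and the bound is attained if $\Delta_n=1$. The case $\gamma<1$ is symmetric.

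Let $\gamma=1$, so that $m\leq n$. Vaaler's theorem gives $K_0\leq\sqrt{mn}$, and so $K_0/\sigma\leq\sqrt{2mn}\leq\sqrt{dn}$. In the definition of $K_1$ it gives $|\vec z||\vec u|\geq1$ and $|\vec z||\vec v|\geq1$. Since $\|\vec z\|$ equals $\|\vec x\|$ or $\|\vec y\|$, we get $K_1\leq\sqrt{dn}$.

It remains to compare with Theorem \ref{t:german_constants}. The displayed inequality with $\vec x=(1,\ldots,1,0)$ shows that $\Delta_k$ does not increase. For $k<d$ we have $\Delta_k^{-1}\leq\sqrt k<C_d\Delta_d$, also when $C_3=2$. Finally, $\sqrt{dn}<\sqrt{2d(d-1)}$.
\end{proof}

\section{The main lemmas}\label{sec:main_lemma}

In this section $\Gamma_k$ is a sequence of lattices of rank $d$ with admissible duals and with determinants $\nu=\nu_k\to0$, and $N_k\to\infty$. We denote by $\vec z_k=(\vec x_k,\vec y_k)$ a point of $\Gamma_k$ with $\|\vec z_k\|=\mu_1$. Note that $\mu_1\to0$, and that
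\begin{equation}\label{eq:small_box}
  a,b<\mu_2,\quad M(a,b)\cap\Gamma_k\neq\{\vec 0\}\quad\Longrightarrow\quad\vec z_k\in M(a,b).
\end{equation}
We pass to subsequences without changing the notation.

\begin{lemma}\label{l:main}
Let $f_k\in\cF_\theta$, where $0<\theta<1$. Suppose that $M(\nu f_k(b),b)$ contains a nonzero point of $\Gamma_k$ whenever $\nu/N_k\leq b\leq N_k$. Then $\liminf S(f_k)\geq1$.
\end{lemma}

\begin{proof}
Assume that $S(f_k)\leq1-\eta$ for all $k$, with $\eta>0$. Then $f_k(1)\ll1$ by Lemma \ref{l:finite}, so $f_k(b)\ll b^{-\theta}$ for $b\ll1$.

Fix a small $\e>0$ and take $b=\e\nu/\mu_2$. By \eqref{eq:minima} we have $\e\nu\ll b\ll\e\mu_1$. In particular, $b<\mu_2/2$. Furthermore,
\[ \nu f_k(b)\ll\e^{-\theta}\mu_2(\nu/\mu_2)^{1-\theta}=o(\mu_2). \]
Thus \eqref{eq:small_box} gives $\|\vec y_k\|\ll\e\mu_1$ for large $k$. Since $\e$ is arbitrary, $\|\vec y_k\|=o(\mu_1)$ and $\|\vec x_k\|=\mu_1$. As $f_k$ does not increase, \eqref{eq:small_box} applies to $b=\mu_2/2$ as well, and yields
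\[ \nu/\mu_2\ll\mu_1\leq\nu f_k(\mu_2/2)\ll\nu\mu_2^{-\theta}. \]
Hence $\mu_2\asymp1$ and $\mu_1\asymp\nu$. We may therefore assume that $\vec z_k/\nu$ tends to a nonzero horizontal vector $\vec z$. By \eqref{eq:covolumes} we may also assume that $\Gamma_k^\ast\cap\vec z_k^\perp$ tends to an admissible lattice $\La\subset\vec z^\perp$ of determinant $|\vec z|$.

Let $w$ be the least norm of a nonzero vertical $\vec v$ with $\langle\vec v,\La\rangle\subset\Z$, and let $w=\infty$ if there is no such vector. We claim that
\begin{equation}\label{eq:below_w}
  \liminf f_k(b)\geq\|\vec z\|\qquad\text{for every fixed }b\in(0,w).
\end{equation}
Otherwise for infinitely many $k$ the box $M(\nu f_k(b),b)$ does not contain $\vec z_k$, and so it contains a point of $\Gamma_k$ of norm at least $\mu_2$. A limit of these points is a nonzero vertical vector of norm at most $b$ whose inner products with $\La$ are integers. This is impossible.

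If $w<\infty$, then $(\|\vec z\|,w)\in\cH$ and $f_k(w)\geq(b/w)^\theta f_k(b)$. Letting $b\to w$ in \eqref{eq:below_w}, we contradict our assumption.

Let $w=\infty$. The directions of the points of the lattice dual to $\La$ in $\vec z^\perp$ are dense. So an arbitrarily small rotation of $\vec z^\perp$ makes one of these points vertical, and a small dilation of the rotated $\La$ restores admissibility. Thus $\cH$ contains pairs $(a,b)$ with $a$ arbitrarily close to $\|\vec z\|$, and \eqref{eq:below_w} again gives a contradiction.
\end{proof}

For $\gamma=1$ the second minimum may tend to zero. Here we need a theorem of Szekeres \cite{szekeres}: \emph{if a lattice of determinant $\omega$ in $\R^2$ has a nonzero point in every rectangle $[-a,a]\times[-b,b]$ with $ab=\varkappa$, then $\varkappa\geq\sigma\omega$.}

\begin{lemma}\label{l:main_1}
Let $n,m\geq2$ and $\varkappa>0$. Suppose that $M(a,b)$ contains a nonzero point of $\Gamma_k$ whenever $ab=\varkappa\nu$ and $a,b\leq N_k$. Then $\varkappa K(1)\geq1$.
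\end{lemma}

\begin{proof}
For large $k$ we have $\mu_1\mu_2\leq\varkappa\nu$. Indeed, otherwise there is $r<\mu_2$ with $\varkappa\nu/r<\mu_1$. By \eqref{eq:small_box} the point $\vec z_k$ then lies both in $M(r,\varkappa\nu/r)$ and in $M(\varkappa\nu/r,r)$, so that $\|\vec z_k\|<\mu_1$. In view of \eqref{eq:minima} we get $\mu_1\mu_2\asymp\nu$ and $\mu_3\asymp1$.

\emph{Case 1: $\mu_2\asymp1$.} As before, we may assume that $\vec z_k/\nu\to\vec z=(\vec x,\vec y)\neq\vec 0$ and $\Gamma_k^\ast\cap\vec z_k^\perp\to\La$. If $\vec x\neq\vec 0$, the box with $a=(1-1/k)\|\vec x_k\|$ contains a point of norm at least $\mu_2$. In the limit we get a frame $(\vec z,\vec v,\La)$ with $\vec v$ vertical and $\|\vec x\|\|\vec v\|\leq\varkappa$. Similarly, if $\vec y\neq\vec 0$, we get a frame $(\vec z,\vec u,\La)$ with $\vec u$ horizontal and $\|\vec y\|\|\vec u\|\leq\varkappa$. So $\varkappa K_1\geq1$ if both $\vec x$ and $\vec y$ are nonzero, and $\varkappa K_0\geq1$ by \eqref{eq:ab} otherwise.

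\emph{Case 2: $\mu_2\to0$.} All the points of $\Gamma_k$ of norm less than $\mu_3$ lie in the plane $V_k$ spanned by the points giving the first two minima. The lattice $L_k=\Gamma_k\cap V_k$ has determinant $\asymp\nu$. Consider the boxes with $a=\mu_3/2$ and with $b=\mu_3/2$. Their other side is $O(\nu)=o(\mu_1)$. Hence $V_k$ contains an almost horizontal and an almost vertical direction, and we may assume that
\[ V_k\to\spanned_\R(\vec u,\vec v),\qquad\det L_k/\nu\to\omega|\vec u||\vec v|, \]
with $\vec u$ horizontal, $\vec v$ vertical, $\|\vec u\|=\|\vec v\|=1$. A limit of the lattices $\Gamma_k^\ast\cap V_k^\perp$ shows that $\omega K_0\geq1$. It remains to prove that $\varkappa\geq\sigma\omega$.

If $\mu_1\asymp\mu_2$, we apply Szekeres' theorem to a limit of $\nu^{-1/2}L_k$, written in the basis $\vec u$, $\vec v$. Let $\mu_1=o(\mu_2)$ and, say, $\|\vec x_k\|=\mu_1$. The box with $a=(1-1/k)\mu_1$ has $b\asymp\mu_2$ and contains a point $\vec p_k\in L_k$ non-collinear with $\vec z_k$. We may assume that $\vec z_k/\mu_1\to\pm\vec u+\xi\vec v$ and $\vec p_k/b\to\xi'\vec v$ with $|\xi'|\leq1$. Then
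\[ \det L_k\leq|\vec z_k\wedge\vec p_k|\leq(1+o(1))\mu_1b|\vec u||\vec v|, \]
whence $\omega\leq\varkappa$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

We begin with some remarks on $\phi$. In case $(i)$ the right-hand side of the defining equation, as a function of $t$, has slopes between $0$ and $\theta$ in logarithmic coordinates. In case $(ii)$ the equation expresses $t^{n-1}$ as a function of $1/\phi(t)$ with slopes between $m-\theta$ and $m$. So in all the three cases $\phi$ is well defined, decreases to zero, and $\ln\phi$ is a Lipschitz function of $\ln t$.

Let $Y\to\infty$ and $X\asymp1/\phi(Y)$. In case $(i)$ put $t=\psi^-(1/Y)$. By Lemma \ref{l:finite},
\[ \nu X\asymp t,\qquad\nu^{m-1}=(\nu X)^mY^{-n}\asymp t^m\psi(t)^n. \]
In cases $(ii)$ and $(iii)$,
\[ \nu/Y\asymp\psi(X),\qquad\nu^{n-1}=(\nu/Y)^nX^m\asymp X^m\psi(X)^n. \]
Thus we always have
\begin{equation}\label{eq:parameters}
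  \nu\to0,\qquad\nu X\to\infty.
\end{equation}

The function $\psi(t)=ct^{-m/n}$ with $c\leq1$ will be referred to as the \emph{Dirichlet case}. We treat it as $(i)$, $(ii)$ or $(iii)$ according as $m>n$, $m<n$ or $m=n$. Then $t^{n/m}\phi(t)$ is the right-hand side in Theorem \ref{t:dirichlet}. Here $\nu X\to\infty$ as before, but instead of $\nu\to0$ we have $\nu\ll c^{n/d}$.

Suppose now that $\psi_\Theta(t)\leq\psi(t)$ for large $t$ and that \eqref{eq:limsup} fails. Then there are $\eta>0$ and $Y_k\to\infty$ such that
\[ \psi_{\tr\Theta}(Y_k)\geq1/X_k,\qquad\text{where}\quad1/X_k=(1+\eta)\phi(Y_k). \]
For large $k$ the lattices $\Gamma_k=D_k\La_\Theta$ have admissible duals.

In case $(i)$ the hypothesis of Lemma \ref{l:main} holds with $f_k(b)=\psi^-(b/Y)/(\nu X)$. But $S(f_k)=(1+\eta)^{1-m}<1$.

In case $(ii)$ we interchange the factors $\R^m$, $\R^n$ and take $f_k(b)=Y\psi(bX)/\nu$. The box $M(b,\nu f_k(b))$ contains a nonzero point of $\Gamma_k$ as soon as $bX$ is large. By \eqref{eq:parameters} this covers a range of the form required in Lemma \ref{l:main}. But the supremum of $f_k(b)/a$ over $\cV$ is at most $(1+\eta)^{\theta-m}<1$.

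In case $(iii)$ Lemma \ref{l:main_1} applies with $\varkappa=cY/(\nu X)$. But $\varkappa K(1)=(1+\eta)^{1-m}<1$.

These contradictions prove \eqref{eq:limsup}.

If the upper bound in Theorem \ref{t:dirichlet} fails, there are $\eta>0$, $c_k\to0$ and matrices $\Theta_k$ with $c_{m/n}(\Theta_k)<c_k$ for which the left-hand side of \eqref{eq:limsup}, formed for $\psi(t)=c_kt^{-m/n}$, exceeds $1+\eta$. Choose $Y_k$ as above, sufficiently large in terms of $\Theta_k$ and $c_k$. Since $\nu_k\ll c_k^{n/d}\to0$, the same argument applies to $\Gamma_k=D_k\La_{\Theta_k}$.

\section{Realization of frames}\label{sec:realization}

The only dynamical fact we need is the following one.

\begin{lemma}\label{l:mixing}
Let $E$, $E'$ be Euclidean spaces of the same dimension $r\geq2$. Let $L_k\to L$ be lattices of rank $r$ in $E$, and let $L'$ be such a lattice in $E'$. Let $G_k:E\to E'$ be linear maps whose norms tend to infinity, with $\det(G_kL_k)\to\det L'$. Then there are operators $h_k\to I$ on $E$ such that $G_kh_kL_k\to L'$.
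\end{lemma}

\begin{proof}
After absorbing factors tending to $I$ into $h_k$ and choosing coordinates, we may assume that $L_k=L$ and $L'$ are unimodular and that $G_k\in\mathrm{SL}_r(\R)$. The two possible orientations of $G_k$ are treated separately. By the Howe--Moore theorem (see \cite{howe_moore}, \cite[Chapter III]{bekka_mayer}), the invariant probability measure $\mu$ on the space of unimodular lattices satisfies $\mu(G_kU\cap U')\to\mu(U)\mu(U')$ for all open $U$, $U'$. So for any neighbourhoods $U$ of $L$ and $U'$ of $L'$ the set $G_kU\cap U'$ is non-empty for large $k$. It remains to shrink the neighbourhoods slowly.
\end{proof}

The next observation lets us perturb $\La_\Theta$ by arbitrary operators close to $I$.

\begin{lemma}\label{l:decomposition}
Let $h_k\to I$ be operators on $\R^d$ and let $X_kY_k\geq1$. Then there are matrices $B_k\to0$ and operators $g_k\to I$ with $D_kT_{B_k}=g_kD_kh_k$. If $h_k$ fixes $(\vec x,\vec 0)$, then $B_k\vec x=\vec 0$.
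\end{lemma}

\begin{proof}
Let $h_{ij}$ be the blocks of $h_k$, and put $B_k=h_{22}^{-1}h_{21}$. Then $h_k=R_kT_{B_k}$, where $R_k\to I$ is block upper triangular. Conjugation by $D_k$ divides the upper right block by $X_kY_k$, so $g_k=D_kR_k^{-1}D_k^{-1}\to I$.
\end{proof}

\begin{lemma}\label{l:realization}
Let $\vec z,\vec p_1,\ldots,\vec p_{d-1}$ be a basis of $\R^d$ with determinant $\pm1$. Suppose that either

$(a)$ $n\geq2$ and $\vec z$ is vertical, or

$(b)$ $m\geq2$, $\vec p_1$ is vertical and $\vec z$ is not.

\noindent
Let $\Theta_0$ be rational, and let $X_k,Y_k\to\infty$, $\nu_k\leq1$, $\nu_kX_k\to\infty$. Then there are matrices $\Theta_k\to\Theta_0$ and operators $g_k=I+O(\nu_k)+o(1)$ such that
\[ D_k\La_{\Theta_k}=g_k\spanned_\Z(\nu_k\vec z,\vec p_1,\ldots,\vec p_{d-1}). \]
The integer point $\vec q$ corresponding to $\nu_k\vec z$ in case $(a)$, and to $\vec p_1$ in case $(b)$, does not depend on $k$ and has nonzero height. The constant in $O(\nu_k)$ depends only on the basis.
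\end{lemma}

\begin{proof}
Write $\vec z=(\vec x,\vec y)$ and $\La_0=\La_{\Theta_0}$. Choose a primitive horizontal point $\vec e_0=(\vec x_0,\vec 0)=T_{\Theta_0}\vec q$ of $\La_0$. In case $(b)$ take $\vec x_0$ non-collinear with $\vec x$. By Lemma \ref{l:decomposition} it is enough to obtain the required form for $D_kH_k\La_0$ with some operators $H_k\to I$.

\emph{Case $(a)$.} Take matrices $A_k\to0$ with $A_k\vec x_0=(\nu/Y)\vec y$ and put $G_k=D_kT_{A_k}$. Then
\[ G_k\vec e_0=\nu\vec z_k,\qquad\vec z_k=(\vec x_0/(\nu X),\vec y)\to\vec z. \]
Followed by the projection along $\vec z_k$, the operator $G_k$ induces a map from $\R^d/\R\vec e_0$ to $\spanned_\R(\vec p_1,\ldots,\vec p_{d-1})$. Its norm tends to infinity, since a vertical vector non-collinear with $\vec z$ goes to a vector of length $\asymp Y$. As $\det(G_k\La_0)=\nu$, the determinant of the image of $\La_0/\Z\vec e_0$ tends to that of $\spanned_\Z(\vec p_1,\ldots,\vec p_{d-1})$. Apply Lemma \ref{l:mixing} and lift the resulting operators to operators $h_k\to I$ on $\R^d$ fixing $\vec e_0$. After reduction modulo $\nu\vec z_k$ we get a basis of $G_kh_k\La_0$ of the form
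\[ \nu\vec z_k,\qquad\vec p_i+\nu\xi_{ik}\vec z_k+o(1)\quad(1\leq i\leq d-1),\qquad|\xi_{ik}|\leq1, \]
as required.

\emph{Case $(b)$.} Let $\lambda$ be a nonzero linear form on $\R^d$ vanishing at $\vec z$ and on the vertical vectors. We may assume that $\lambda(\vec p_2),\ldots,\lambda(\vec p_{d-1})$ are linearly independent over $\Q$. Indeed, this is achieved by an arbitrarily small change of $\vec p_2,\ldots,\vec p_{d-1}$. The constant in $O(\nu)$ obtained below is locally uniform, so the change may be made to tend to zero slowly as $k\to\infty$.

Put $\vec e=(\vec x,\vec 0)$, $E=\{\vec e_0,\vec e\}^\perp$, $\tau=\nu X$ and $r=\tau^{-1/(d-2)}$. The proof has three steps.

\emph{Step 1: the short vector.} Identify $\R^d/\R\vec e_0$ with $\R\vec e\oplus E$. Choose a lattice $L\subset E$ such that $\Z\vec e\oplus L$ and $\La_0/\Z\vec e_0$ have equal determinants. Apply Lemma \ref{l:mixing} to $\La_0/\Z\vec e_0$, with the target $\Z\vec e\oplus L$ and with the maps which divide $\vec e$ by $\tau$ and $E$ by $r$. After lifting we get $h_k\to I$ fixing $\vec e_0$ such that some basis of $h_k\La_0$ begins with $\vec e_0$, $\tau\vec e_k$, where $\vec e_k\to\vec e$. Moreover, the projection of $h_k\La_0$ to $E$ along these two vectors is $rL_k$ with $L_k\to L$. Composing $h_k$ with the operator which fixes $\vec e_0$ and $E$ pointwise and sends $\vec e_k$ to $\vec e$, we may assume that $\vec e_k=\vec e$.

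\emph{Step 2: the quotient of rank $d-2$.} Write $\vec p_1=(\vec 0,\vec y_1)$. Define $A_k\to0$ by
\[ A_k\vec x_0=\vec y_1/Y,\qquad A_k\vec x=\vec y/(XY),\qquad A_k=0\ \text{ on }\{\vec x_0,\vec x\}^\perp, \]
and put $G_k=D_kT_{A_k}$. Then
\[ G_k(\tau\vec e)=\nu\vec z,\qquad G_k\vec e_0=\vec p_1+\vec e_0/X. \]
Let $\bar G_k:E\to\spanned_\R(\vec p_2,\ldots,\vec p_{d-1})$ be $G_k$ followed by the projection along these two vectors. Since $\det(G_kh_k\La_0)\sim\nu$, the determinant of $r\bar G_kL_k$ tends to that of $L'=\spanned_\Z(\vec p_2,\ldots,\vec p_{d-1})$. For $d=3$ this already means that $r\bar G_kL_k\to L'$.

Let $d\geq4$. Modulo $G_k\vec e_0$ we have $G_k\vec p_1=Y\vec p_1\equiv-(Y/X)\vec e_0$. As $\vec e_0\notin\spanned_\R(\vec z,\vec p_1)$, it follows that $|\bar G_k\vec p_1|\asymp Y/X$. If $n\geq2$, a vertical vector non-collinear with $\vec p_1$ has an image of length $\asymp Y$. If $m\geq3$, a nonzero horizontal vector of $E$ has an image of length $O(1/X)$. In either case the ratio of the extreme singular values of $r\bar G_k$ tends to infinity, and hence so does its norm. Lemma \ref{l:mixing}, with the target $L'$, gives operators on $E$. We extend them by fixing $\vec e_0$ and $\vec e$, and absorb them into $h_k$.

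Now, for every $d$, the lattice $G_kh_k\La_0$ has a basis
\[ \nu\vec z,\qquad\vec p_1+O(\delta_k),\qquad
   \vec p_i+\beta_{ik}\vec p_1+\nu\xi_{ik}\vec z+O(\delta_k)\quad(2\leq i\leq d-1), \]
where $|\beta_{ik}|,|\xi_{ik}|\leq1$ and $\delta_k\to0$. Its second vector is the image of $\vec e_0$.

\emph{Step 3: removing $\beta_{ik}$.} By Kronecker's theorem the line $\R(\lambda(\vec p_2),\ldots,\lambda(\vec p_{d-1}))$ is dense modulo $\Z^{d-2}$. So there are $t_k\geq1$, bounded by a sequence tending to infinity as slowly as we wish, such that $\beta_{ik}+t_k\lambda(\vec p_i)\to0$ modulo $1$ for all $i$. We require that $t_k^2\delta_k\to0$ and $t_k/(XY)\to0$. The operator $\vec p\mapsto\vec p+t_k\lambda(\vec p)\vec p_1$ fixes $\vec z$ and $\vec p_1$, and it has the form $T_{C_k}$ with $C_k=O(t_k)$. Apply it to our basis and subtract suitable integer multiples of the second vector from the following ones. We get the basis
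\[ \nu\vec z,\qquad\vec p_1+o(1),\qquad\vec p_i+\nu\xi_{ik}\vec z+o(1)\quad(2\leq i\leq d-1) \]
of $D_kH_k\La_0$, where $H_k=T_{A_k+C_k/(XY)}h_k\to I$.
\end{proof}

\section{Proof of sharpness}\label{sec:sharpness}

Let $\psi$, $\phi$ be as in one of the cases $(i)$, $(ii)$, $(iii)$, or as in the Dirichlet case. Fix $t_0$ greater than the norm of some nonzero point of $\Z^m$. We call $\Theta$ \emph{good} if for every $t\geq t_0$ there is an integer solution of
\begin{equation}\label{eq:strict}
  0<\|\vec x\|<t,\qquad\|\Theta\vec x+\vec y\|<\psi(t).
\end{equation}
By compactness, solubility of \eqref{eq:strict} for all $t$ in a given segment $[t_0,t_1]$ is an open condition on $\Theta$. So for matrices tending to a good one it suffices to check \eqref{eq:strict} for $t\geq t_1$, with any fixed $t_1$.

Let $\cG$ be the set of good $\Theta$ such that $\La_\Theta$ has a nonzero horizontal point. It contains the zero matrix. Rational matrices are dense in $\cG$, since a small perturbation which keeps the horizontal point does not lead out of $\cG$.

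\begin{proposition}\label{prop:step}
Let $\eta,s_0>0$ and let $\Theta_0\in\cG$ be rational. Then arbitrarily close to $\Theta_0$ there is $\Theta\in\cG$ such that
\begin{equation}\label{eq:step}
  \psi_{\tr\Theta}(s)>(1-\eta)\phi(s)\qquad\text{for some }s>s_0.
\end{equation}
In the Dirichlet case we assume here that $c$ is small enough in terms of $\eta$ and the norms.
\end{proposition}

\begin{proof}
Fix $\e$ small in terms of $\eta$. We shall choose $X_k,Y_k\to\infty$ with $X\phi(Y)=1+O(\e)$, and matrices $\Theta_k\in\cG$ close to $\Theta_0$ such that for large $k$
\begin{equation}\label{eq:goal}
  \|\vec w\|'>1-\e\qquad\text{for all nonzero }\vec w\in(D_k\La_{\Theta_k})^\ast.
\end{equation}
This suffices, by \eqref{eq:converse} and the Lipschitz property of $\phi$. Recall from Section \ref{sec:upper} that $\nu X\to\infty$ and that $\nu$ is as small as we wish. We write $\approx$ for equality up to a factor $1+O(\nu)+o(1)$, where the implied constant does not depend on $\Theta_0$ or, in the Dirichlet case, on $c$.

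Let us explain how Lemma \ref{l:realization} is applied to a frame $(\vec z,\vec v,\La)$. Dividing $\vec v$ by an integer only improves the frame for our purposes, so we assume that $\langle\vec v,\La\rangle=\Z$. Then
\[ \{\vec p\in\R^d\mid\langle\vec p,\La\rangle\subset\Z\}=\R\vec z\oplus\spanned_\Z(\vec p_1,\ldots,\vec p_{d-1}) \]
with $\vec p_1=\vec v$. The basis $\vec z,\vec p_1,\ldots,\vec p_{d-1}$ has determinant $\pm1$, because $\det\La=|\vec z|$. A point $\vec w$ of the lattice dual to $\spanned_\Z(\nu\vec z,\vec p_1,\ldots,\vec p_{d-1})$ either belongs to $\La$ or satisfies $|\langle\vec w,\vec z\rangle|\geq1/\nu$. So the matrices given by Lemma \ref{l:realization} satisfy \eqref{eq:goal}.

We may also \emph{straighten} one point of $D_k\La_{\Theta_k}$ whose angle with the horizontal subspace is $O(\nu)+o(1)$. Such a point is made horizontal by some $T_{C_k}$ with $C_k=O(\nu)+o(1)$. Replacing $\Theta_k$ by $\Theta_k+C_k/(XY)$ and $g_k$ by $T_{C_k}g_k$ preserves the conclusion of the lemma.

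\emph{Case $(i)$.} By Lemma \ref{l:finite} there is a pair $(a,b)\in\cH$ which gives the supremum in the definition of $\phi(Y_k)$ up to the factor $1-\e$, for some sequence $Y_k\to\infty$. Define $X_k$ by
\[ a\nu X=(1-\e)\psi^-(b/Y). \]
Apply Lemma \ref{l:realization}$(b)$ to the corresponding frame and straighten $g_k(\nu\vec z)$. The fixed point $\vec q$ has error $\approx b/Y$, so it solves \eqref{eq:strict} from a fixed $t_1$ up to $t\approx\psi^-(b/Y)$. The straightened point has zero error and height $\approx(1-\e)\psi^-(b/Y)$. Hence $\Theta_k\in\cG$.

\emph{Case $(ii)$.} In the same way choose $(a,b)\in\cV$ and $X_k\to\infty$ such that $a^{-1}\psi(bX_k)$ gives the supremum over $\cV$ up to the factor $1-\e$. Define $Y_k$ by
\[ a\nu/Y=(1-\e)\psi(bX). \]
Apply Lemma \ref{l:realization}$(a)$ and straighten $g_k\vec v$. The point $\vec q$ has error $\approx(1-\e)\psi(bX)$, and the straightened point has zero error and height $\approx bX$. Since $\psi\in\cF_\theta$, we again have $\Theta_k\in\cG$.

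\emph{Case $(iii)$ with $K(1)=K_1$.} Take frames $(\vec z,\vec u,\La)$, $(\vec z,\vec v,\La)$ as in the definition of $K_1$, such that $\varkappa=\max(\|\vec x\|\|\vec v\|,\|\vec y\|\|\vec u\|)\leq(1+\e)/K_1$. Let
\[ \nu X/Y=Y^{n-1}/X^{m-1}=(1-\e)c/\varkappa. \]
Apply Lemma \ref{l:realization}$(b)$ to $(\vec z,\vec v,\La)$. Since $\langle\vec u,\La\rangle\subset\Z$, the lattice $D_k\La_{\Theta_k}$ contains a point $\vec u+O(\nu)+o(1)$, which we straighten. We now have three integer points. The point $\vec q$ has fixed height and error $\approx\|\vec v\|/Y$. The second one has height $\approx\nu X\|\vec x\|$ and error $\approx\nu\|\vec y\|/Y$. The third one has height $\approx X\|\vec u\|$ and zero error. The error of each of the first two points, multiplied by the height of the next one, is less than $c$. So $\Theta_k\in\cG$.

\emph{Case $(iii)$ with $K(1)=K_0/\sigma$.} Take $\vec u$, $\vec v$ and an admissible lattice $\La$ as in the definition of $K_0$, with $\|\vec u\|\|\vec v\|\leq(1+\e)/K_0$. Define $\omega$ by
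\[ \sigma\omega\|\vec u\|\|\vec v\|=(1-\e)c, \]
and let $Y^{n-1}/X^{m-1}=\omega$. This time the approximations will come from a two-dimensional sublattice, which we construct first.

Since $\Theta_0$ is rational, some basis of $\La_{\Theta_0}$ begins with $(\vec x_1,\vec 0)$, $(\vec x_2,\vec 0)$, $(\vec x_3,\vec y_3)$, where the directions of $(\vec x_1,\vec 0)$ and $(\vec 0,\vec y_3)$ are as close as we wish to those of $\vec u$ and $\vec v$. Define $\rho$ by $\rho\|\vec x_1\|\|\vec y_3\|=\omega\|\vec u\|\|\vec v\|$. Take a large integer $N$. Then take an irrational $\xi>0$, with $N\xi$ small, whose partial quotients are eventually equal to $1$. Put $\vec x''=N\vec x_2+\vec x_3$. There is a matrix $A$ with image in $\R\vec y_3$ such that
\[ A\vec x_1=\xi\rho\vec y_3,\qquad A\vec x''=(\rho-1)\vec y_3, \]
and it can be chosen to tend to zero as $N\to\infty$. Put $\Theta'=\Theta_0+A$. The lattice $\La_{\Theta'}$ meets $\R^m\times\R\vec y_3$ in a lattice of rank $m+1$ whose determinant does not depend on $A$. By Minkowski's theorem $\psi_{\Theta'}(t)\ll t^{-m}$ for large $t$, uniformly in $A$. As $m\geq2$, the matrix $\Theta'$ is good for large $N$.

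The points $\vec w_1=(\vec x_1,\xi\vec y')$ and $\vec w_2=(\vec x'',\vec y')$, where $\vec y'=\rho\vec y_3$, form a part of a basis of $\La_{\Theta'}$. We have $\vec w_1-\xi\vec w_2=(\vec x',\vec 0)$ with $\vec x'$ close to $\vec x_1$. Changing $\vec u$, $\vec v$ and $\La$ arbitrarily little, we may assume that $\vec u$ and $\vec v$ are collinear with $(\vec x',\vec 0)$ and $(\vec 0,\vec y')$, and that
\[ |\vec x'||\vec y'|=\omega|\vec u||\vec v|=\omega\det\La,\qquad\sigma\|\vec x'\|\|\vec y'\|<c. \]
After this change the nonzero points of $\La$ satisfy $\|\vec w\|'>1-\e/2$.

Let $P_j/Q_j$ be the convergents of $\xi$. Then $Q_{j+1}/Q_j\to(1+\sqrt5)/2$ and $Q_{j+1}|Q_j\xi-P_j|\to\sigma$. If $B\vec x'=\vec 0$, the points
\begin{equation}\label{eq:convergents}
  T_B(Q_j\vec w_1-P_j\vec w_2)=Q_j(\vec x',\vec 0)+(Q_j\xi-P_j)(\vec x'',\vec y'+B\vec x'')
\end{equation}
solve \eqref{eq:strict} for $\Theta'+B$ and all large $t$, uniformly in small $B$. So $\Theta'+B$ is good for all small $B$ with $B\vec x'=\vec 0$.

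Put $V=\spanned_\R(\vec w_1,\vec w_2)$ and $E=\{\vec u,\vec v\}^\perp$. The projection of $\La_{\Theta'}$ to $E$ along $V$ has determinant $(|\vec x'||\vec y'|)^{-1}$. The operators $D_k$ preserve $E$, have determinant $\omega$ on it, and their norms on $E$ tend to infinity. By Lemma \ref{l:mixing} there are $h_k\to I$, identical on $V$, such that the projection of $D_kh_k\La_{\Theta'}$ to $E$ along $D_kV$ tends to the lattice dual to $\La$ in $E$. Since $D_kV\to E^\perp$, the points of $(D_kh_k\La_{\Theta'})^\ast$ orthogonal to $D_kV$ form lattices tending to $\La$.

The remaining points of this dual lattice have norm $\gg\nu^{-1/2}$. Indeed, we have $\omega Y/X=\nu$. So for large $k$ the operator $D_k$ maps two suitable consecutive points \eqref{eq:convergents} with $B=0$ to points of norm $O(\sqrt\nu)$, with a constant independent of $\Theta_0$ and $c$, and these two points span $D_kV$.

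Lemma \ref{l:decomposition} now gives $B_k\to0$ with $B_k\vec x'=\vec 0$ such that the good matrices $\Theta_k=\Theta'+B_k$ satisfy \eqref{eq:goal}. Finally, take an integer vector $\vec x$ non-collinear with $\vec x'$. An arbitrarily small change of $B_k$, preserving $B_k\vec x'=\vec 0$, makes $\Theta_k\vec x$ rational. Then $\Theta_k\in\cG$.
\end{proof}

It remains to apply Baire's theorem in the closure $\overline\cG$. For fixed $t$ the values $\psi_\Theta(t)$ and $\psi_{\tr\Theta}(t)$ depend continuously on $\Theta$. Hence every $\Theta\in\overline\cG$ satisfies $\psi_\Theta(t)\leq\psi(t)$ for $t\geq t_0$. By Proposition \ref{prop:step}, condition \eqref{eq:step} defines an open dense subset of $\overline\cG$.

The same is true of the condition $P(\Theta)\neq0$, for any nonzero real polynomial $P$. To see this, let $\Theta_0\in\cG$ be rational with denominator $q$, and add $1/N$ to one of its entries. For large integers $N$ the new matrix lies in $\cG$. If $m\geq2$, this is because a fixed horizontal point survives. If $m=1$, we have $t\psi(t)\to\infty$, and it suffices to use $\vec x=q$ and $\vec x=qN$. So if $P$ vanishes on a non-empty open subset of $\overline\cG$, then its partial derivatives vanish at the rational points of $\cG$ in this subset, and thus on all of it. By induction $P=0$.

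Let us intersect the sets \eqref{eq:step} for $\eta=1/j$, $s_0=j$, where $j=2,3,\ldots$, and the sets $P\neq0$ for all nonzero $P$ with integer coefficients. By Baire's theorem the intersection is non-empty. It is uncountable, because a single point is the zero set of a real polynomial. Its elements have algebraically independent entries and give equality in \eqref{eq:limsup}. This completes the proof of Theorems \ref{t:functions} and \ref{t:main}.

In the Dirichlet case we keep $\eta$ fixed and let only $s_0$ tend to infinity. For each sufficiently small $c$ we get a matrix with $c_{m/n}(\Theta)\leq c$ for which the left-hand side of \eqref{eq:limsup} is at least $1-\eta$. This completes the proof of Theorem \ref{t:dirichlet}.

\section{The case $n+m=3$}\label{sec:3D}

Let us prove Theorem \ref{t:identity}. For nonzero $\vec x\in\R^2$ the unit ball cuts from the line $\vec x^\perp$ a segment of length $2|\vec x|/\|\vec x\|$, since the norm is invariant under the rotation by $\pi/2$. So \eqref{eq:minkowski} gives $a\geq1$ and $ab\geq1$ on $\cH$. Let $\|(x_1,x_2)\|=1$. The vectors $\vec z=(x_1,x_2,0)$, $\vec v=(0,0,1)$ and the lattice spanned by $(-x_2,x_1,0)$ and $\vec v$ form a frame, so $(1,1)\in\cH$. Therefore $K(\gamma)=1$ for $\gamma\geq2$.

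For the system with the matrix $\tr\Theta$ the factors $\R^2$ and $\R$ are interchanged, and its set $\cV$ is the set $\cH$ just considered. So its constant is also equal to $1$, for all orders in $[1/2,1)$.

Let $\gamma>2$ and $\delta=1-1/\gamma$. We apply Theorem \ref{t:main} to $\Theta$ with the order $\gamma$, and to $\tr\Theta$ with the order $\delta$, for which $\delta^\ast=(1-\delta)^{-1}=\gamma$. This gives
\[ c_\delta(\tr\Theta)\leq c_\gamma(\Theta)^{1/\gamma},\qquad c_\gamma(\Theta)^{1-\delta}\leq c_\delta(\tr\Theta), \]
which is the required identity. The statement on Dirichlet constants follows in the same way from two applications of Theorem \ref{t:dirichlet}.

\end{document}
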